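\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FRel}{\mathbf{FRel}}
\newcommand{\GMet}{\mathbf{GMet}}
\newcommand{\DMet}{\mathbf{DMet}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\qsig}{\widehat{\Sigma}}
\newcommand{\qterm}[1]{\widehat{T}_{#1}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathrm{id}}
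\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\aSym}{\mathsf{Sym}}
\newcommand{\aRef}{\mathsf{Ref}}
\newcommand{\aInd}{\mathsf{Ind}}
\newcommand{\aTri}{\mathsf{Tri}}
\newcommand{\aUlt}{\mathsf{Ult}}

\title{Monadicity Beyond Basic Horn Clauses\\ in Quantitative Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mio, Sarkis and Vignudelli proved that quantitative algebras axiomatised by
basic Horn clauses, whose premises contain no operation symbols, form an
Eilenberg--Moore category. For each of their categories of generalised metric
spaces, we determine how many symbols can be admitted in premises if the
forgetful functor is allowed to change. Over fuzzy relations, countably many
symbols always give a monadic category, and finitely many always give a category
equivalent to the models of a basic theory. Both bounds are optimal. Over metric
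spaces, one clause with one unary symbol can rule out every monadic functor, and
the existence of such a functor is undecidable.
\end{abstract}

\section{Introduction}

In program semantics, a computational effect can be described by operations and
equations, or by a monad. The two descriptions agree, because the models of an
equational theory are the algebras of its term monad. Quantitative algebra,
introduced by Mardare, Panangaden and Plotkin \cite{MPP16}, carries this
agreement over to algebras with a distance. Its axioms are Horn clauses built
from equations $s=t$ and from quantitative equations $s=_\varepsilon t$, which
say that $d(s,t)\le\varepsilon$.

Mio, Sarkis and Vignudelli \cite{MSV22} developed the theory over a family of
categories $\GMet$ of generalised metric spaces, which includes fuzzy relations
($\FRel$) and metric spaces ($\Met$). The behaviour of the operations with
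respect to distances is prescribed by a lifted signature $\qsig$. They show that
the category $\Alg(\qsig,S)$ of models of any set $S$ of Horn clauses has free
algebras, given by a term monad $\qterm{\qsig,S}$. Their identification of
models with algebras of the monad, which extends a result of \cite{BMPP18},
needs the clauses to be \emph{basic}: all terms in premises must be variables.

\medskip\noindent
\textbf{Theorem 4.7 in \cite{MSV22}.} If all clauses of $S$ are basic, then
$\Alg(\qsig,S)\cong\EM(\qterm{\qsig,S})$, by an isomorphism that preserves
carriers.
\medskip

The same authors later removed all constraints on the operations and allowed
arbitrary spaces of variables \cite{MSV24}. Algebras over general relational
structures are treated by Ford, Milius and Schr\"oder \cite{FMS21}, by Jurka,
Milius and Urbat \cite{JMU24}, and by Mio and Riba \cite{MR26}. Ad\'amek
\cite{Ada26} characterises the monads on extended metric spaces that arise from
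axioms without premises. The monadicity and variety theorems in these works
still concern axioms whose premises speak only about variables.

\subsection{Beyond Basic Horn Clauses}

Many natural axioms are not basic. An example is the cancellation law for
convex algebras,
\begin{equation}\label{eq:cancel}
x+_{1/2}y=x+_{1/2}z\ \Rightarrow\ y=z.
\end{equation}
Another is the scheme $f(x)=_\varepsilon f(y)\Rightarrow x=_\varepsilon y$,
which says that $f$ does not decrease distances. We measure how far a set $S$ of
clauses is from being basic by its \emph{weight}, the number of distinct
operation symbols that occur in its premises. Basic sets are those of weight
$0$, and both examples have weight $1$. A bound on the weight does not restrict
the size of the signature, the number of clauses or the number of premises.

Such axioms force a change of forgetful functor. For countable weight, the
functor sending an algebra to its carrier is monadic only if $S$ is equivalent
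to a basic set (Proposition~\ref{prop:carrier}). We therefore ask whether
$\Alg(\qsig,S)$ is an Eilenberg--Moore category over $\GMet$ through \emph{some}
functor. Over sets, this freedom is of no help for axioms like
\eqref{eq:cancel}, because categories monadic over sets are exact. Over fuzzy
relations it helps a great deal: we replace a carrier $A$ by a power $A^I$,
whose distance records the operations used in premises.

\subsection{Outline and Main Results}

A category $\GMet$ is specified by a subset $\Ax$ of five axioms: symmetry
($\aSym$), reflexivity ($\aRef$), identity of indiscernibles ($\aInd$), the
triangle inequality ($\aTri$) and the strong triangle inequality ($\aUlt$). Our
main result covers every choice of axioms and every weight.

\begin{theorem}\label{thm:main}
Fix $\GMet$, with axioms $\Ax$, and a cardinal $\kappa\ge1$. Consider all the
categories $\Alg(\qsig,S)$ over $\GMet$ with $S$ of weight at most $\kappa$.
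\begin{enumerate}[(A)]
\item Each of them is equivalent to $\EM(M)$ for some monad $M$ on $\GMet$ if
and only if $\kappa\le\aleph_0$ and $\Ax\subseteq\{\aInd,\aTri,\aUlt\}$.
\item Each of them is equivalent to $\EM(\qterm{\qsig',S'})$ for some lifted
signature $\qsig'$ over $\GMet$ and some basic $S'$ if and only if $\kappa$ is
finite and $\Ax\subseteq\{\aInd,\aTri\}$.
\end{enumerate}
\end{theorem}

The table shows which kind of monad is always available. Here ``term'' means the
term monad of a basic theory, and the column of weight $0$ is the theorem of
\cite{MSV22}.
\begin{center}
\begin{tabular}{l|cccc}
weight & $0$ & finite, $\ge1$ & $\aleph_0$ & $>\aleph_0$\\ \hline
none of $\aSym,\aRef,\aUlt$ (e.g.\ $\FRel$) & term & term & monad & none\\
$\aUlt$, but neither $\aSym$ nor $\aRef$ & term & monad & monad & none\\
$\aSym$ or $\aRef$ (e.g.\ $\Met$) & term & none & none & none
\end{tabular}
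\end{center}

In the positive results, the algebras may be based on any category of
generalised metric spaces. For instance, every Horn class of \emph{metric}
algebras of countable weight is monadic over $\FRel$. If its signature is
countable, it is even equivalent to a full reflective subcategory of $\FRel$.

Section~\ref{sec:background} contains background material, and
Section~\ref{sec:carrier} deals with the carrier functor. The positive halves of
Theorem~\ref{thm:main} are proved in Section~\ref{sec:positive} and the negative
halves in Section~\ref{sec:negative}. There we also show that it is undecidable
whether the models of a finite Horn theory over $\Met$ admit a monadic functor
to $\Met$. Facts that are known, or follow by standard arguments, are labelled
``Proposition''. Three of these are proved in the appendix.

\section{Background}\label{sec:background}

\subsection{Monads}

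A functor $U$ is \emph{monadic} if it has a left adjoint and the comparison
functor to the Eilenberg--Moore category of the induced monad is an equivalence.
Monadic functors are faithful. A \emph{split coequaliser} of $u_1,u_2:Y'\to Y$
is a morphism $\pi:Y\to Z$ for which there are $s:Z\to Y$ and $t:Y\to Y'$ with
\[
\pi u_1=\pi u_2,\qquad \pi s=\id,\qquad u_1t=\id,\qquad u_2t=s\pi .
\]
It is in particular a coequaliser. A pair $f_1,f_2$ is \emph{$U$--split} if
$Uf_1,Uf_2$ has a split coequaliser.

\begin{proposition}[Beck; see {\cite[Theorem 4.4.4]{Bor94}}]\label{prop:beck}
A functor $U$ is monadic if and only if it has a left adjoint, it reflects
isomorphisms, and every $U$--split pair has a coequaliser that is preserved by
$U$.
\end{proposition}

\subsection{Generalised Metric Spaces}

A \emph{fuzzy relation} on a set $A$ is a map $d:A\times A\to[0,1]$. A map $f$
is \emph{nonexpansive} if $d(fa,fb)\le d(a,b)$ for all $a,b$. This defines the
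category $\FRel$. As in \cite{MSV22}, $\GMet$ is the full subcategory given by a
subset $\Ax$ of the following axioms:
\begin{gather*}
\aSym:\ d(a,b)=d(b,a),\qquad \aRef:\ d(a,a)=0,\\
\aInd:\ d(a,b)=0\Rightarrow a=b,\qquad \aTri:\ d(a,c)\le d(a,b)+d(b,c),\\
\aUlt:\ d(a,c)\le\max\{d(a,b),d(b,c)\}.
\end{gather*}
We often use that a nonexpansive section of a nonexpansive map preserves
distances.

\subsection{Horn Classes}

Operation symbols have finite arities. A \emph{fuzzy $\Sigma$--algebra} is a
$\Sigma$--algebra with an arbitrary fuzzy relation on its carrier. Morphisms are
nonexpansive homomorphisms. An \emph{atom} over a set $V$ is an expression $s=t$
or $s=_\varepsilon t$, where $s,t\in T_\Sigma V$ are terms and
$\varepsilon\in[0,1]$.

Fix a set $X=\{x_0,x_1,\dots\}$ of variables. A \emph{Horn clause}
$\Phi\Rightarrow\phi$ consists of a possibly infinite set $\Phi$ of atoms over
$X$ and an atom $\phi$ over $X$. It holds in $A$ if every assignment $X\to A$
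that satisfies $\Phi$ satisfies $\phi$. The fuzzy algebras satisfying a set $S$
of clauses form a \emph{Horn class} $\Mod(\Sigma,S)$, which we regard as a full
subcategory. It is closed under subalgebras and under products with the supremum
distance. We write $\Sigma_S$ for the set of symbols occurring in premises of
$S$, so the weight of $S$ is $|\Sigma_S|$.

A \emph{lifted signature} $\qsig$ assigns to each $n$--ary $\op\in\Sigma$ an
endofunctor $(A,d)\mapsto(A^n,L_\op(d))$, $f\mapsto f^n$, of $\GMet$. As in
\cite{MSV22}, it is required to preserve isometric embeddings. The category
$\Alg(\qsig,S)$ consists of those models of $S$ whose carrier is in $\GMet$ and
whose operations $(A^n,L_\op(d))\to(A,d)$ are nonexpansive. We have
\[
\Alg(\qsig,S)=\Mod(\Sigma,S\cup S_0)\qquad\text{for a basic set }S_0 .
\]
Indeed, let $S_0$ consist of the axioms in $\Ax$ and the clauses
\[
\{v=_{\Delta(v,v')}v'\mid v,v'\in V\}\ \Rightarrow\
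\op(\vec x)=_{L_\op(\Delta)(\vec x,\vec y)}\op(\vec y)
\]
for finite $(V,\Delta)\in\GMet$ with $V\subseteq X$ and $\vec x,\vec y\in V^n$.
These clauses follow from nonexpansiveness by functoriality of $L_\op$, and they
imply it because $L_\op$ preserves isometric embeddings. Since adding $S_0$ does
not change the weight, we can work with Horn classes throughout.

A set $\Phi$ of atoms over $V$ \emph{entails} $\phi$ in a class $\K$ if every
assignment $V\to A$, $A\in\K$, that satisfies $\Phi$ satisfies $\phi$.

\begin{proposition}[Presentations]\label{prop:pres}
Let $\K$ be a Horn class and $\Phi$ a set of atoms over a set $V$. The functor
sending $A\in\K$ to the set of assignments $V\to A$ that satisfy $\Phi$ is
represented by a quotient of $T_\Sigma V$.
\end{proposition}

\begin{proposition}\label{prop:retract}
Let $g:A\to B$ be a morphism of fuzzy $\Sigma$--algebras with a nonexpansive
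section $t$ that is a $\Sigma_S$--homomorphism. If $A$ satisfies $S$, then so
does $B$.
\end{proposition}
\begin{proof}
If $x:X\to B$ satisfies the premises of a clause of $S$, so does $tx$. Hence the
conclusion holds at $tx$, and so at $gtx=x$.
\end{proof}

\section{The Carrier Functor}\label{sec:carrier}

Call $B$ a \emph{split quotient} of $A$ if some morphism $A\to B$ has a
nonexpansive section, which need not be a homomorphism. The next fact is a
variant of the variety theorems of \cite{MPP17,JMU24}. We will also need it in
Section~\ref{sec:basic}.

\begin{proposition}\label{prop:birkhoff}
If $S$ has countable weight and $\K=\Mod(\Sigma,S)$ is closed under split
quotients, then $\K=\Mod(\Sigma,S')$ for a basic set $S'$.
\end{proposition}
\begin{proof}
Let $S'$ be the set of basic clauses valid in $\K$, and let $B$ satisfy $S'$. An
empty algebra satisfies all clauses, so assume $B\neq\emptyset$. For
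$C\subseteq B$ put $\Delta_C=\{c=_{d(c,c')}c'\mid c,c'\in C\}$. Let $\Theta$ be
the set of atoms over $B$ entailed in $\K$ by $\Delta_C$ for some countable $C$.
Then $\Theta$ contains every atom entailed by a countable subset of $\Theta$.

Consequently the equations in $\Theta$ form a congruence on $T_\Sigma B$. Give
the quotient $F$ the distance
$\inf\{\varepsilon\mid (s=_\varepsilon t)\in\Theta\}$. The atoms true in $F$
under $b\mapsto[b]$ are exactly those in $\Theta$. The premises of a clause of
$S$ involve only countably many pairs of terms, so they are equivalent to a
countable set of atoms. Hence $F\in\K$.

Let $\phi\in\Theta$, and choose a countable $C$ that witnesses this and contains
the variables of $\phi$. After renaming variables, $\Delta_C\Rightarrow\phi$
belongs to $S'$, so $\phi$ holds in $B$ under the identity assignment. Thus
evaluation is a morphism $F\to B$. It has the nonexpansive section
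$b\mapsto[b]$, and therefore $B\in\K$.
\end{proof}

\begin{proposition}\label{prop:carrier}
For $S$ of countable weight, the carrier functor $\Alg(\qsig,S)\to\GMet$ is
monadic if and only if $\Alg(\qsig,S)=\Alg(\qsig,S')$ for a basic set $S'$.
\end{proposition}
\begin{proof}
Sufficiency is the theorem of \cite{MSV22} quoted above. For necessity, let
$g:A\to B$ be a morphism with a nonexpansive section $s$, where
$A\in\Alg(\qsig,S)$. Consider the subalgebra $N=\{(a,a')\mid ga=ga'\}$ of
$A\times A$. The maps $s$ and $a\mapsto(a,sga)$ make $g$ a split coequaliser in
$\GMet$ of the two projections $N\to A$. By Proposition~\ref{prop:beck}, the
projections have a coequaliser $c:A\to C$ in $\Alg(\qsig,S)$, and $g=uc$ for an
isomorphism $u$ of spaces. As $c$ is then surjective, $u$ is a homomorphism. So
$B\in\Alg(\qsig,S)$, and Proposition~\ref{prop:birkhoff} applies.
\end{proof}

\begin{example}\label{ex:cancel}
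The main example of \cite{MSV22} is the theory of convex algebras with the
\L ukaszyk--Karmowski liftings, over the category $\DMet$ with axioms $\aSym$
and $\aTri$. Add the clause \eqref{eq:cancel}. The interval $[0,1]$ with all
distances $0$ is a model. Collapsing $(0,1]$ to a point gives a split quotient,
a two-element semilattice, which violates \eqref{eq:cancel}. So the carrier
functor is not monadic.
\end{example}

\section{Monadicity for Non-Basic Theories}\label{sec:positive}

Throughout this section, $\K=\Mod(\Sigma,S)$ is a Horn class with $S$ of
countable weight. Its carriers need not belong to the category $\GMet$ under
discussion.

\subsection{Encodings}

Right adjoints defined by conjunctions of atoms on a power of the carrier go
back to Pultr \cite{Pul70}; see also Moraschini \cite{Mor18}. We use the
following version.

\begin{definition}
An \emph{encoding} of $\K$ in $\GMet$ consists of a nonempty set $I$ and a space
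$UA=(A^I,D_A)\in\GMet$ for each $A\in\K$, subject to the following condition.
For each $r\in[0,1]$ there is a set $\Phi_r$ of atoms over $I\sqcup I$,
independent of $A$, such that $D_A(z,z')\le r$ if and only if $(z,z')$ satisfies
$\Phi_r$. We make $U$ a functor by $Uh=h^I$.

A \emph{splitting} of $A\in\K$ is a surjective homomorphism $g:A\to B$ onto an
ordinary $\Sigma$--algebra, together with a section $s:B^I\to A^I$ of $g^I$ such
that $sg^I:UA\to UA$ is nonexpansive. The splitting is \emph{effective} if:
\begin{enumerate}[(i)]
\item the infimum $d_B(b,b')=\inf\{d_A(a,a')\mid ga=b,\ ga'=b'\}$ is always
attained;
\item with this distance, $B\in\K$;
\item $s:UB\to UA$ is nonexpansive.
\end{enumerate}
\end{definition}

For an effective splitting, both $g^I$ and $s$ are nonexpansive, so
\begin{equation}\label{eq:retract}
D_B(w,w')=D_A(sw,sw').
\end{equation}

\begin{lemma}\label{lem:criterion}
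If an encoding $U$ reflects isomorphisms and all its splittings are effective,
then $U$ is monadic.
\end{lemma}
\begin{proof}
A nonexpansive map $(Y,d)\to UA$ is an assignment $Y\times I\to A$ that
satisfies a copy of $\Phi_{d(y,y')}$ for each pair $y,y'$. So $U$ has a left
adjoint by Proposition~\ref{prop:pres}.

Let $f_1,f_2:C\to A$ be $U$--split, by maps $\pi:UA\to Z$, $s$ and $t$. Consider
the subalgebra
\[
\theta=\{(f_1c,f_1c')\mid c,c'\in C,\ f_2c=f_2c'\}
\]
of $A\times A$. We claim that $\pi z=\pi z'$ exactly when $(z_i,z'_i)\in\theta$
for all $i$. If $\pi z=\pi z'$, the coordinates of $tz$ and $tz'$ are witnesses.
Conversely, witnesses $c,c'\in C^I$ give
$\pi z=\pi f_2^Ic=\pi f_2^Ic'=\pi z'$.

Applying the claim to constant tuples shows that $\theta$ is an equivalence
relation, hence a congruence. Let $g:A\to B=A/\theta$. We can identify the set
$Z$ with $B^I$ and $\pi$ with $g^I$; in particular $gf_1=gf_2$. Now $(g,s)$ is a
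splitting, so $B\in\K$. The distance of $Z$ is $D_A(sw,sw')$, so $Z=UB$ by
\eqref{eq:retract}.

If a morphism $h$ of $\K$ satisfies $hf_1=hf_2$, its kernel contains $\theta$.
So $h$ factors through $g$ by a unique homomorphism, which is nonexpansive by
(i). Thus $g$ is a coequaliser in $\K$ and $Ug=\pi$. Apply
Proposition~\ref{prop:beck}.
\end{proof}

\subsection{Countable Weight: the Staircase Encoding}

We split each possible premise into two conditions on a pair of auxiliary
coordinates. The first says that they hold the values of two given terms, and
the second that they are equal, or close. The distance will test the first
conditions on its left argument and the second conditions on its right argument,
in opposite orders.

Let $J$ be the countable set of atoms $u=v$ and $u=_\varepsilon v$, where
$u,v\in T_{\Sigma_S}X$ and $\varepsilon\in[0,1)$ is rational. Every premise of
$S$ is equivalent to a conjunction of members of $J$. For $j\in J$ with terms
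$u,v$, we use the following notation.
\begin{itemize}
\item $\varepsilon_j$ is the subscript of $j$, with $\varepsilon_j=1$ if $j$ is
an equation.
\item $c_j(x)\in A^2$ is the pair of values of $u,v$ at $x\in A^X$.
\item $\rho_j^A\subseteq A^2$ is the diagonal if $j$ is an equation, and
$\{(a,a')\mid d(a,a')\le\varepsilon_j\}$ otherwise.
\end{itemize}
So $j$ holds at $x$ if and only if $c_j(x)\in\rho^A_j$. Order $J$ linearly so
that $j\mapsto\varepsilon_j$ is nondecreasing. Then
\begin{equation}\label{eq:nonempty}
\rho_j^A\ne\emptyset\text{ and }i>j\quad\Longrightarrow\quad
\rho_i^A\neq\emptyset .
\end{equation}
Choose an injection $\nu:J\to\{1,2,\dots\}$ and put
\[
\lambda_j=\tfrac14+\tfrac14\Big(2^{-\nu(j)-1}+\sum_{i<j}2^{-\nu(i)}\Big).
\]
These numbers lie in $(\frac14,\frac12)$. With the convention $\sup\emptyset=0$,
they satisfy
\begin{equation}\label{eq:gaps}
\sup_{i<j}\lambda_i<\lambda_j,\qquad \sup_{i>j}(1-\lambda_i)<1-\lambda_j .
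\end{equation}

\begin{definition}[Staircase encoding]
Let $I=X\sqcup(J\times\{0,1\})$. Write $z\in A^I$ as $(x,(z_j)_{j\in J})$ with
$z_j\in A^2$, and call $x\in A^X$ the \emph{base} of $z$. Put
\[
p(z)=\sup\{1-\lambda_j\mid z_j\ne c_j(x)\},\qquad
q(z)=\sup\{\lambda_j\mid z_j\notin\rho_j^A\}.
\]
Let $\delta(z,z')$ be $0$ if $z=z'$, $\frac14$ if $z\neq z'$ but the bases
agree, and $1$ if the bases differ. Define
\[
D_A(z,z')=\max\{\delta(z,z'),\,p(z),\,q(z')\}.
\]
We write $\langle x\rangle=(x,(c_j(x))_{j})$. This is the unique tuple with base
$x$ and $p=0$.
\end{definition}

Each of the three terms of the maximum satisfies $\aUlt$ as a function of
$(z,z')$, and $\delta$ satisfies $\aInd$. So $D_A$ satisfies $\aInd$, $\aUlt$
and hence $\aTri$. Each of the conditions $\delta\le r$, $p\le r$ and $q\le r$
is a conjunction of atoms, so we have an encoding.

\begin{theorem}\label{thm:stair}
If $\Ax\subseteq\{\aInd,\aTri,\aUlt\}$, the staircase encoding $U:\K\to\GMet$ is
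monadic.
\end{theorem}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:criterion} in four steps.

\emph{Step 1: $U$ reflects isomorphisms.} Let $h:A\to B$ be such that $Uh$ is an
isomorphism. Then $h$ is bijective. Suppose $d_B(ha,ha')\le\varepsilon$ with
$\varepsilon<1$ rational, and let $j$ be the atom $x_0=_\varepsilon x_1$. By
\eqref{eq:nonempty}, there is $w\in B^I$, with some base $x$, such that
$w_j=(ha,ha')$ and $w_i\in\rho_i^B$ for all $i>j$. By \eqref{eq:gaps},
$D_B(\langle x\rangle,w)<\lambda_j$. Since $Uh$ preserves distances, the
preimage $z$ of $w$ has $q(z)<\lambda_j$. Hence $d_A(a,a')\le\varepsilon$. It
follows that $h$ preserves distances.

\smallskip
Now fix a splitting $(g,s)$ of $A\in\K$. A \emph{lift} of a tuple over $B$ is a
coordinatewise preimage under $g$. Since $sg^I$ is nonexpansive,
\begin{equation}\label{eq:lifts}
D_A(sw,sw')\le D_A(z,z')\quad\text{for all lifts $z$ of $w$ and $z'$ of $w'$.}
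\end{equation}
Let $\bar\rho_j\subseteq B^2$ be the image of $\rho_j^A$. For $x\in B^X$, let
$\tilde x$ be the base of $s\langle x\rangle$. It is a lift of $x$.

\emph{Step 2: if $c_j(x)\in\bar\rho_j$, then $j$ holds at $\tilde x$.} By
\eqref{eq:nonempty}, we can choose $w\in B^I$ with base $x$ such that
\[
w_i=c_i(x)\ \text{ for } i\le j,\qquad w_i\in\bar\rho_i\ \text{ for } i\ge j.
\]
We use two lifts of $w$, both with base $\tilde x$.

The first, $z$, has $z_i=c_i(\tilde x)$ for $i\le j$. Then $p(z)<1-\lambda_j$ by
\eqref{eq:gaps}, and $q(z)\le\frac12<1-\lambda_j$. By \eqref{eq:lifts},
\[
p(sw)\le D_A(sw,sw)\le D_A(z,z)<1-\lambda_j .
\]
The second, $z'$, has $z'_i\in\rho_i^A$ for $i\ge j$. Then $q(z')<\lambda_j$ by
\eqref{eq:gaps}. As $\langle\tilde x\rangle$ is a lift of $\langle x\rangle$,
\[
D_A(s\langle x\rangle,sw)\le D_A(\langle\tilde x\rangle,z')<\lambda_j .
\]
The second estimate shows that $sw$ has base $\tilde x$ and that
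$(sw)_j\in\rho_j^A$. The first then shows that $(sw)_j=c_j(\tilde x)$. So $j$
holds at $\tilde x$.

\emph{Step 3: conditions (i) and (ii).} Given $b,b'\in B$, take $x\in B^X$ with
values $b,b'$ at $x_0,x_1$. Apply Step 2 to the atoms $x_0=_\varepsilon x_1$ for
all rational $\varepsilon$ with $d_B(b,b')<\varepsilon<1$. As $\tilde x$ does
not depend on $\varepsilon$, its values at $x_0,x_1$ attain the infimum. This
proves (i), and so $\rho_j^B=\bar\rho_j$ for all $j$.

Step 2 now says that $\tilde x$ satisfies every member of $J$ that $x$
satisfies. If $x$ satisfies the premises of a clause of $S$, then so does
$\tilde x$. The conclusion holds at $\tilde x$, hence at $g\tilde x=x$. Thus
$B\in\K$.

\emph{Step 4: condition (iii).} By \eqref{eq:lifts}, it suffices to find, for
$w,w'\in B^I$, lifts $z,z'$ with $D_A(z,z')\le D_B(w,w')$. If $D_B(w,w')=1$, any
lifts will do. If $D_B(w,w')=0$, then $w=w'=\langle x\rangle$ for some $x$
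satisfying all of $J$, and we take $z=z'=\langle\tilde x\rangle$.

Otherwise $D_B(w,w')\ge\frac14$, and $w,w'$ have the same base $x$. Choose lifts
with base $\tilde x$ such that $z_j=c_j(\tilde x)$ whenever $w_j=c_j(x)$, and
$z'_j\in\rho_j^A$ whenever $w'_j\in\rho^B_j$. Then $p(z)\le p(w)$,
$q(z')\le q(w')$ and $\delta(z,z')\le\frac14$, as required.
\end{proof}

\subsection{Full Embeddings: the Shift Encoding}

In the absence of $\aUlt$, there is an encoding which uses only a finite power
when the weight is finite. It is based on the edge relation of de Bruijn graphs.

Fix a countable $\Sigma_0$ with $\Sigma_S\subseteq\Sigma_0\subseteq\Sigma$. Let
$I$ consist of the indices $0$ and $1$ and, for each $k$--ary $\op\in\Sigma_0$,
a separate block of $k+1$ further indices. We take $I=\{0,\dots,n-1\}$ if
$\Sigma_0$ is finite and $I=\N$ otherwise. Call $z\in A^I$ \emph{correct} if, in
the block of each $\op$, the last entry is the value of $\op$ on the preceding
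$k$ entries. Write $z\leadsto z'$ if $z'_i=z_{i+1}$ whenever $i,i+1\in I$.

\begin{definition}[Shift encoding]
The distance $D_A(z,z')$ is given by the first line that applies:
\[
D_A(z,z')=\begin{cases}
0 & z\leadsto z',\ z\text{ is correct},\ d(z_0,z_1)=0\text{ and }z=z',\\
\frac12+\frac18d(z_0,z_1) & z\leadsto z'\text{ and $z$ is correct},\\
\frac34 & z\leadsto z',\\
\frac78 & z_1=z'_0,\\
1&\text{otherwise.}
\end{cases}
\]
\end{definition}

Each condition implies the next. Hence $D_A\le r$ is expressed by a set $\Phi_r$
of atoms in the signature $\Sigma_0$. The value $0$ occurs only on the diagonal
and all other values are at least $\frac12$, so $\aInd$ and $\aTri$ hold.

\begin{lemma}\label{lem:full}
For the shift encoding, the nonexpansive maps $UA\to UB$ are exactly the maps
$f^I$ with $f:A\to B$ a nonexpansive $\Sigma_0$--homomorphism.
\end{lemma}
\begin{proof}
Such maps $f^I$ preserve each $\Phi_r$, so they are nonexpansive. Conversely,
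let $h:UA\to UB$ be nonexpansive. Put $f(a)=h(\bar a)_1$, where $\bar a$ is the
constant tuple. If $z_0=a$, then $D_A(\bar a,z)\le\frac78$, so $h(z)_0=f(a)$.

Suppose that $h(z)_i=f(z_i)$ for all $z$, and that $i+1\in I$. Given $z$, choose
$z'$ with $z\leadsto z'$. Then $h(z)\leadsto h(z')$, so
$h(z)_{i+1}=h(z')_i=f(z_{i+1})$. By induction, $h=f^I$.

If $z$ is correct and $z\leadsto z'$, then
$D_B(hz,hz')\le\frac12+\frac18d(z_0,z_1)$. Hence $f^Iz$ is correct and
$d(fz_0,fz_1)\le d(z_0,z_1)$. The entries $z_0,z_1$ and the arguments in each
block can be chosen freely, so $f$ is a nonexpansive $\Sigma_0$--homomorphism.
\end{proof}

\begin{theorem}\label{thm:shift}
If $\Ax\subseteq\{\aInd,\aTri\}$, all splittings of the shift encoding
$U:\K\to\GMet$ are effective, and $U$ is monadic. If moreover $\Sigma$ is
countable, then $\K$ is equivalent to a full reflective subcategory of $\GMet$.
\end{theorem}
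\begin{proof}
If $Uh$ is invertible, then $h$ is bijective and $h^{-1}$ is nonexpansive by
Lemma~\ref{lem:full}. So $U$ reflects isomorphisms.

Let $(g,s)$ be a splitting of $A$. By Lemma~\ref{lem:full}, $sg^I=f^I$ for a
nonexpansive $\Sigma_0$--endomorphism $f$ of $A$. This map is constant on the
fibres of $g$ and satisfies $gf=g$. So $f=tg$ for a section $t$ of $g$, which is
a $\Sigma_0$--homomorphism, and $s=t^I$. If $ga=b$ and $ga'=b'$, then
\[
d_A(tb,tb')=d_A(fa,fa')\le d_A(a,a').
\]
Hence the infimum in (i) is attained at $(tb,tb')$, and $t$ is nonexpansive. Now
Proposition~\ref{prop:retract} gives (ii) and Lemma~\ref{lem:full} gives (iii).
So $U$ is monadic by Lemma~\ref{lem:criterion}.

If $\Sigma$ is countable, take $\Sigma_0=\Sigma$. The right adjoint $U$ is then
full and faithful by Lemma~\ref{lem:full}.
\end{proof}

Full embeddings of categories of algebras into graphs are classical \cite{PT80}.
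What matters for monadicity is that the embedding above has a left adjoint.

\begin{remark}
Theorem~\ref{thm:shift} also holds for $\K=\Alg(\qsig,S)$ when the liftings do
not preserve isometric embeddings. Its proof uses only
Propositions~\ref{prop:pres} and~\ref{prop:retract} about $\K$, and both remain
true. In the first, the distance $d$ of the representing algebra (see the
appendix) is a supremum over morphisms $h$ into algebras $A\in\K$, so
\[
d(\op(\vec a),\op(\vec b))\le\sup_h L_\op(d_A)(h\vec a,h\vec b)
\le L_\op(d)(\vec a,\vec b).
\]
In the second,
$d_B(\op(\vec a),\op(\vec b))\le L_\op(d_A)(t\vec a,t\vec b)
\le L_\op(d_B)(\vec a,\vec b)$.
\end{remark}

\subsection{Finite Weight: an Equivalent Basic Theory}\label{sec:basic}

For finite weight, the monad of the shift encoding is itself a term monad. The
algebraic part of the proof is the matrix power construction of universal
algebra; see McKenzie \cite{McK96}.

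\begin{theorem}\label{thm:basic}
If $S$ has finite weight and $\Ax\subseteq\{\aInd,\aTri\}$, there are a lifted
signature $\qsig'$ over $\GMet$ and a basic set $S'$ such that
\[
\K\simeq\Alg(\qsig',S')\cong\EM(\qterm{\qsig',S'}).
\]
\end{theorem}
\begin{proof}
Use the shift encoding with $\Sigma_0=\Sigma_S$ and $I=\{0,\dots,n-1\}$. Let
$\Sigma'$ consist of $\Sigma$, unary symbols $\pi_i$ for $i<n$, and an $n$--ary
symbol $\tau$. For a $\Sigma$--algebra $A$, interpret $\Sigma$ coordinatewise on
$A^n$ and put
\[
\pi_i(z)=(z_i,\dots,z_i),\qquad
\tau(z^0,\dots,z^{n-1})=(z^0_0,\dots,z^{n-1}_0).
\]
For $A\in\K$, this makes $UA$ a fuzzy $\Sigma'$--algebra $A^{[n]}$. Let $\K'$ be
the class of all isomorphic copies of these algebras. By Lemma~\ref{lem:full}, a
morphism $A^{[n]}\to B^{[n]}$ has the form $f^n$ with $f$ nonexpansive, and $f$
preserves $\Sigma$ because $f^n$ does. So $A\mapsto A^{[n]}$ is an equivalence
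$\K\simeq\K'$.

\emph{Step 1: $\K'$ has a Horn axiomatisation of finite weight.} Consider the
following equations, for $i,j<n$ and $\op\in\Sigma$:
\begin{gather*}
\pi_j\pi_ix=\pi_ix,\qquad \pi_i\tau(x_0,\dots,x_{n-1})=\pi_0x_i,\qquad
\tau(\pi_0x,\dots,\pi_{n-1}x)=x,\\
\pi_i\op(x_1,\dots,x_k)=\op(\pi_ix_1,\dots,\pi_ix_k).
\end{gather*}
They hold in $\K'$. Let $Z$ be any fuzzy $\Sigma'$--algebra satisfying them.
Then $A=\pi_0[Z]$ is a $\Sigma$--subalgebra, and $z\mapsto(\pi_iz)_{i<n}$ is an
isomorphism of $\Sigma'$--algebras $Z\to A^n$ with inverse $\tau$. We identify
$Z$ with $A^n$.

Choose terms $u(x,y)$ and $v(x,y)$ over $\Sigma_0\cup\{\tau\}$ such that, for
$a,a'\in A$, the tuple $u(a,a')$ is correct and begins with $a,a'$, and
$u(a,a')\leadsto v(a,a')$. To do so, fill all unconstrained positions with $x$.
Define a fuzzy relation $d$ on $A$ by requiring, for $0\le\varepsilon<1$,
\begin{equation}\label{eq:decode}
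d(a,a')\le\varepsilon\iff
d_Z(u(a,a'),v(a,a'))\le\tfrac12+\tfrac\varepsilon8 .
\end{equation}
On an algebra of the form $A^{[n]}$, this recovers the original distance of $A$.
Therefore $Z\in\K'$ if and only if $(A,d)$ satisfies $S$ and $d_Z=D_{(A,d)}$.

By \eqref{eq:decode}, every atom about $(A,d)$ translates into an atom about
$Z$; atoms with subscript $1$ are trivially true. The first condition is
expressed by the translated clauses of $S$, with each variable $x$ replaced by
$\pi_0x$. The second is expressed by the clauses
\[
\Phi_r'\Rightarrow z=_rz',\qquad z=_rz'\Rightarrow\phi
\qquad(r\in[0,1],\ \phi\in\Phi'_r),
\]
where $\Phi'_r$ is the translation of $\Phi_r$ with coordinates $\pi_iz$ and
$\pi_iz'$. All these premises use only the finitely many symbols of
$\Sigma_0\cup\{\pi_0,\dots,\pi_{n-1},\tau\}$.

\emph{Step 2: $\K'$ is closed under split quotients.} Let $h:A^{[n]}\to Z$ be a
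morphism with a nonexpansive section $s$. By Lemma~\ref{lem:full}, $sh=f^n$ for
some $f$. So the kernel of $h$ is the coordinatewise power of $\theta=\ker f$.
Restricting to constant tuples shows that $\theta$ is a $\Sigma$--congruence.
Let $g:A\to B=A/\theta$. We can identify the $\Sigma'$--algebra $Z$ with $B^n$
and $h$ with $g^n$. The splitting $(g,s)$ is effective by
Theorem~\ref{thm:shift}. Hence $B\in\K$, and $Z=B^{[n]}$ by \eqref{eq:retract}.

\emph{Step 3.} By Proposition~\ref{prop:birkhoff}, $\K'=\Mod(\Sigma',S')$ with
$S'$ basic. Give every symbol of $\Sigma'$ the lifting whose distances are all
$1$. This is allowed because $\aRef\notin\Ax$, and it imposes no constraint on
the operations. The carriers of $\K'$ lie in $\GMet$, so $\K'=\Alg(\qsig',S')$.
The final isomorphism is the theorem of \cite{MSV22}.
\end{proof}

Theorems~\ref{thm:stair} and~\ref{thm:basic} prove the ``if'' parts of
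Theorem~\ref{thm:main}.

\begin{example}
The cancellative convex algebras of Example~\ref{ex:cancel} have uncountably
many operations, but only the binary symbol $+_{1/2}$ occurs in a premise. Their
category is therefore equivalent to the category of models of a basic theory
over $\FRel$, by a functor that sends an algebra $A$ to one with carrier $A^5$.
\end{example}

\section{Counterexamples}\label{sec:negative}

All the negative results come from one family of examples. Let $G$ be a
nontrivial group. Take a set of monoid generators of $G$ as unary symbols, each
with the identity lifting. Let $\K_G$ be axiomatised by the equations of
$G$--sets, the basic clauses $x=_0x$ and $x=_\varepsilon y\Rightarrow x=y$ for
$\varepsilon<1$, and the clauses
\begin{equation}\label{eq:free}
\gamma x=x\ \Rightarrow\ y=z\qquad(\gamma\in G,\ \gamma\ne1).
\end{equation}
The models are the free $G$--sets and the singletons, with the $\{0,1\}$--valued
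metric, and the morphisms are all equivariant maps. This metric satisfies all
five axioms, so $\K_G$ has the form $\Alg(\qsig,S)$ over every $\GMet$.

\subsection{An Obstruction to Monadicity}

A \emph{$G$--system} is a set of equations of the form $y_a=\gamma y_b$ with
$\gamma\in G$. It can be interpreted in any $G$--set, in particular in $G$
itself with left multiplication. The next fact is the usual balance criterion
for gain graphs \cite{Zas89}.

\begin{proposition}\label{prop:gain}
Let $\Psi$ be a $G$--system.
\begin{enumerate}[(a)]
\item If $\Psi$ has no solution in $G$, then a finite subsystem implies, in all
$G$--sets, an equation $y_a=\gamma y_a$ with $\gamma\neq1$.
\item If $\Psi$ has a solution in $G$, then every solution in a $G$--set $B$
lifts along every surjection of $G$--sets $A\to B$.
\end{enumerate}
\end{proposition}

For the rest of this subsection, $\K\supseteq\K_G$ is a Horn class of $G$--sets
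with fuzzy relations, and $U:\K\to\GMet$ is any faithful right adjoint. Call
$r\in[0,1]$ \emph{proper} if the space $UG$ contains a pair at distance at most
$r$. Every free $G$--set $A$ maps to $G$, so $r$ is proper as soon as $UA$
contains such a pair.

\begin{lemma}\label{lem:shape}
There is a nonempty set $I$ such that the underlying set of $UA$ is $A^I$,
naturally in $A\in\K_G$. For each proper $r$ there is a $G$--system $\Phi_r$,
with unknowns indexed by $I\sqcup I$, such that the following hold.
\begin{enumerate}[(a)]
\item For $A\in\K_G$, a pair $(z,z')$ in $UA$ has distance at most $r$ if and
only if it solves $\Phi_r$.
\item If $r\le r'$, then $\Phi_r\supseteq\Phi_{r'}$.
\item If $I$ is finite, each $\Phi_r$ is finite and there are only finitely many
different $\Phi_r$.
\item If $\K=\K_G$ and $U$ is an equivalence $\K_G\simeq\Alg(\qsig',S')$
followed by the carrier functor, then $I$ is finite.
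\end{enumerate}
\end{lemma}
\begin{proof}
Applying Proposition~\ref{prop:pres} to the set of all atoms true in an algebra
shows that $\K_G$ is reflective in $\K$. So the restriction of $U$ to $\K_G$ is
a right adjoint. By the same proposition for the empty signature, the functors
``points'' and ``pairs at distance at most $r$'' are representable on $\GMet$.
Their composites with $U$ are therefore represented by objects $W$ and $E_r$ of
$\K_G$.

The functor $U$ distinguishes the two injections $G\to G\sqcup G$, so $W$ is
neither empty nor a singleton. Thus $W$ is free on a nonempty set $I$, which
gives the first assertion.

If $r$ is proper, then $E_r$ maps to $G$, so $E_r$ is free. Let
$(\alpha_r,\beta_r)\in E_r^I\times E_r^I$ be the universal pair, and let
$\Phi_r$ consist of all equations $y_a=\gamma y_b$ that it satisfies. The pairs
at distance at most $r$ in $UA$ are its images under equivariant maps
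$E_r\to A$, and these solve $\Phi_r$. Conversely, a solution in $A$ defines an
equivariant map on the orbits that meet the entries of $(\alpha_r,\beta_r)$.
This map extends to the other orbits, since they are free. This proves (a), and
(b) follows by applying (a) for $r'$ to $(\alpha_r,\beta_r)$.

As $E_r$ is free, $\Phi_r$ has at most one equation for each ordered pair of
unknowns. Together with (b), this gives (c).

In (d), $W$ corresponds to the algebra presented by one generator and no
relations, and its countable copower corresponds to the algebra presented by
countably many generators and no relations. A term contains finitely many
generators, so every morphism $W\to\coprod_\N W$ factors through a finite
subcopower. In $\K_G$ these copowers are disjoint unions, so $W$ has finitely
many orbits.
\end{proof}

For any $G$--set $M$, free or not, we regard $M^I$ as a directed graph with
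labelled edges. For each proper rational $r$, the edges labelled $r$ are the
solutions of $\Phi_r$. A \emph{graph map} is a map that preserves edges and
their labels. If $A$ and $A'$ are free, every graph map $A^I\to A'^I$ is a
nonexpansive map $UA\to UA'$.

Each labelled graph $Y$ determines a $G$--system $\Psi_Y$ with unknowns indexed
by $Y\times I$, containing a copy of $\Phi_r$ for each edge labelled $r$. The
solutions of $\Psi_Y$ in $M$ are the graph maps $Y\to M^I$.

\begin{lemma}\label{lem:obstruction}
Let $H$ be a subgroup of $G$ such that every algebra of $\K$ with a point fixed
by $H$ is a singleton. If there is a graph map $(G/H)^I\to G^I$, then $U$ is not
monadic.
\end{lemma}
\begin{proof}
Let $A=G\sqcup G$ and $B=(G/H)\sqcup G$, with the evident surjection $g:A\to B$.
Composing the graph map $B^I\to(G/H)^I$ induced by $B\to G/H$ with the given one
shows that $\Psi_{B^I}$ has a solution in $G$. The identity of $B^I$ is a
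solution in $B$. By Proposition~\ref{prop:gain}(b), it lifts to a graph map
$s:B^I\to A^I$ with $g^Is=\id$. So $e=sg^I$ is a nonexpansive idempotent of
$UA$.

The $G$--set $N=\{(a,a')\mid ga=ga'\}$ is free. Let $k_1,k_2:N\to A$ be its
projections. The map $t(z)=(z,ez)$ is a graph map $A^I\to N^I$, hence a
nonexpansive map $UA\to UN$. We have
\[
e\circ Uk_1=e\circ Uk_2,\qquad Uk_1\circ t=\id,\qquad Uk_2\circ t=e .
\]
Thus the subspace $e[UA]$ is a split coequaliser of $Uk_1,Uk_2$. It is in
bijection with $B^I$, so it has at least two points.

If $U$ were monadic, $k_1,k_2$ would have a coequaliser $c:A\to C$ in $\K$ with
$UC\cong e[UA]$. The image under $c$ of the element $1$ of the first copy of $G$
is fixed by $H$, so $C$ is a singleton. Its distance is $0$ because $c$ is
nonexpansive. Hence $C\in\K_G$ and $UC=C^I$ has one point, a contradiction.
\end{proof}

\subsection{Symmetry or Reflexivity}

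\begin{theorem}\label{thm:sym}
Suppose that $\Ax$ contains $\aSym$ or $\aRef$, and that $G$ has no element of
order $2$. Let $\K\supseteq\K_G$ be a Horn class of $G$--sets with fuzzy
relations in which only singletons have a point fixed by $G$. Then there is no
monadic functor $\K\to\GMet$. In particular, this holds for $\K_{\Z/3}$, which
has weight $1$.
\end{theorem}
\begin{proof}
Let $U$ be a faithful right adjoint. By Lemma~\ref{lem:obstruction} with $H=G$,
it suffices to find $\ell\in G^I$ such that $(\ell,\ell)$ solves $\Phi_r$ for
all proper $r$. Under $\aRef$, any $\ell$ will do.

Assume $\aSym$, and take $E_r,\alpha_r,\beta_r$ from the proof of
Lemma~\ref{lem:shape}. Exchanging the members of a pair is a natural involution
of the functor represented by $E_r$. So there is an equivariant involution
$\sigma$ of $E_r$ that exchanges $\alpha_r$ and $\beta_r$. If
$\sigma a=\gamma a$, then $a=\sigma^2a=\gamma^2a$. Hence $\gamma^2=1$, and so
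$\gamma=1$. It follows that the $G$--set $E_r/\sigma$ is free, and therefore
maps to $G$. The image of $(\alpha_r,\beta_r)$ is a solution of $\Phi_r$ in $G$
of the form $(\ell_r,\ell_r)$.

The systems $\Phi_r(y,y)$ thus form a chain of systems that are solvable in $G$.
By Proposition~\ref{prop:gain}(a), their union is solvable in $G$.
\end{proof}

For example, take metric spaces with a nonexpansive map $f$, subject to
$f^3(x)=x$ and $f(x)=x\Rightarrow y=z$. Their category is not equivalent to
$\EM(M)$ for any monad $M$ on $\Met$. Moreover, no algorithm can tell the
monadic Horn classes from the others.

\begin{corollary}
Suppose that $\Ax$ contains $\aSym$ or $\aRef$. Given a finite set $S$
consisting of equations and one clause with a single premise, over a finite
unary signature with identity liftings, it is undecidable whether there is a
monadic functor $\Alg(\qsig,S)\to\GMet$.
\end{corollary}
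\begin{proof}
Let $G$ be a finitely presented torsion-free group with unsolvable word problem.
Boone's group is one: it is built from a free group by HNN extensions
\cite[Chapter 12]{Rot95}. For a word $w$, let $S_w$ consist of finitely many
equations defining $G$--sets and the clause $w(x)=x\Rightarrow y=z$. If $w=1$ in
$G$, then $S_w$ is equivalent to the basic clause $y=z$, and the carrier functor
is monadic. If $w\ne1$, then Theorem~\ref{thm:sym} applies.
\end{proof}

\subsection{Infinite Weight}

Let $G_\kappa$ be the vector space of dimension $\kappa$ over $\Z/3$. With a
basis as the set of generators, the axioms of $\K_{G_\kappa}$ have weight
$\kappa$.

\begin{theorem}\label{thm:infinite}
Let $\GMet$ be arbitrary.
\begin{enumerate}[(a)]
\item For $\kappa=\aleph_0$, the category $\K_{G_\kappa}$ is not equivalent to
any $\Alg(\qsig',S')$ over $\GMet$ with $S'$ basic.
\item For $\kappa=\aleph_1$, there is no monadic functor
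$\K_{G_\kappa}\to\GMet$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $G=G_\kappa$.

(a) Such an equivalence gives a monadic $U$. By Lemma~\ref{lem:shape}(c,d), the
elements of $G$ occurring in the systems $\Phi_r$ span a finite subspace $V$.
Choose a decomposition $G=H\oplus V'$ with $H\ne0$ and $V\subseteq V'$. The map
$G/H\cong V'\subseteq G$ commutes with the action of $V$, so it induces a graph
map $(G/H)^I\to G^I$. This contradicts Lemma~\ref{lem:obstruction}.

(b) Let $U$ be a faithful right adjoint. Up to isomorphism, there are countably
many graphs $Y$ with finitely many vertices and finitely many rationally
labelled edges. For each such $Y$ for which $\Psi_Y$ has no solution in $G$,
Proposition~\ref{prop:gain}(a) gives a nonzero $\gamma_Y\in G$ that has a fixed
point in every $G$--set in which $\Psi_Y$ is solvable. Since $G$ is uncountable,
some one-dimensional subspace $H$ contains none of the $\gamma_Y$.

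Suppose there is no graph map $(G/H)^I\to G^I$. By
Proposition~\ref{prop:gain}(a), some subgraph $Y$ of $(G/H)^I$ with finitely
many vertices and edges has no graph map to $G^I$. But $\Psi_Y$ is solvable in
$G/H$. So $\gamma_Y$ has a fixed point in $G/H$, which means that
$\gamma_Y\in H$, a contradiction. Hence the graph map exists, and $U$ is not
monadic by Lemma~\ref{lem:obstruction}.
\end{proof}

\subsection{The Strong Triangle Inequality}

A binary relation $R$ is \emph{difunctional} if $aRb$, $a'Rb$ and $a'Rb'$ imply
$aRb'$. Two relational structures are \emph{homomorphically equivalent} if each
has a relation-preserving map to the other.

\begin{proposition}\label{prop:types}
Fix $m$. Up to homomorphic equivalence, there are only finitely many structures
$(Y,R_1,\dots,R_m)$ in which $R_1\subseteq\dots\subseteq R_m$ are transitive and
difunctional.
\end{proposition}

For $G=\Z$ it suffices to impose \eqref{eq:free} for the positive powers of one
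generator. So $\K_\Z$ has an axiomatisation of weight $1$.

\begin{theorem}\label{thm:ult}
If $\aUlt\in\Ax$, then $\K_\Z$ is not equivalent to any $\Alg(\qsig',S')$ over
$\GMet$ with $S'$ basic.
\end{theorem}
\begin{proof}
Such an equivalence gives a monadic $U$ with $I$ finite. By
Lemma~\ref{lem:shape}, the systems $\Phi_r$ for proper rational $r$ form a
finite chain. For each $\Z$--set $M$, they define relations
$R_1\subseteq\dots\subseteq R_m$ on $M^I$. On $\Z^I$ these relations are
transitive, by $\aUlt$. On $(\Z/p)^I$ they are difunctional, because the
solutions of equations $y_a=y_b+c$ are closed under $(u,v,w)\mapsto u-v+w$.

They are also transitive on $(\Z/p)^I$ for all large primes $p$. To see this,
consider the system $\Phi_r(y,y')\cup\Phi_r(y',y'')$. If it is solvable in $\Z$,
then each solution modulo $p$ lifts to $\Z$ by Proposition~\ref{prop:gain}(b),
and transitivity descends. If it is not, then by Proposition~\ref{prop:gain}(a)
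it implies $y_a=y_a+c$ for some $c\neq0$. It then has no solution modulo any
$p>|c|$, and transitivity is vacuous.

By Proposition~\ref{prop:types}, the graphs $(\Z/p)^I$ are homomorphically
equivalent for all $p$ in some infinite set $P$ of primes. Fix $p\in P$. The
system $\Psi_{(\Z/p)^I}$ is solvable modulo every prime of $P$, so it implies no
equation $y_a=y_a+c$ with $c\ne0$. By Proposition~\ref{prop:gain}(a), there is a
graph map $(\Z/p)^I\to\Z^I$. This contradicts Lemma~\ref{lem:obstruction} with
$H=p\Z$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The ``only if'' part of (A) follows from Theorems~\ref{thm:sym}
and~\ref{thm:infinite}(b). For (B), recall that
$\EM(\qterm{\qsig',S'})\cong\Alg(\qsig',S')$ when $S'$ is basic. Then apply
Theorems~\ref{thm:sym}, \ref{thm:infinite}(a) and~\ref{thm:ult}.
\end{proof}

\section{Conclusion}

We have found, for every category of generalised metric spaces of \cite{MSV22},
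the exact range of weights in which Horn classes are always monadic, and the
range in which they are always equivalent to basic ones. Over fuzzy relations, a
distance can record the operations used in premises, so non-basic clauses of
finite weight define no new categories. Symmetry and reflexivity each prevent
this already at weight $1$.

Over $\Met$ and $\DMet$ the question is undecidable in general, but it remains
of interest for particular theories. For instance, we do not know whether the
category of Example~\ref{ex:cancel} is monadic over $\DMet$ itself. It would
also be worth extending the classification to the relational base categories of
\cite{FMS21,MR26}.

\begin{thebibliography}{99}

\bibitem{Ada26} J.~Ad\'amek. Strongly finitary metric monads are too strong.
arXiv:2601.03180, 2026.

\bibitem{BMPP18} G.~Bacci, R.~Mardare, P.~Panangaden and G.~Plotkin. An
algebraic theory of Markov processes. In \emph{Proc.\ LICS}, 2018.

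\bibitem{Bor94} F.~Borceux. \emph{Handbook of Categorical Algebra 2}. Cambridge
University Press, 1994.

\bibitem{FMS21} C.~Ford, S.~Milius and L.~Schr\"oder. Monads on categories of
relational structures. In \emph{Proc.\ CALCO}, 2021. arXiv:2107.03880.

\bibitem{JMU24} J.~Jurka, S.~Milius and H.~Urbat. Algebraic reasoning over
relational structures. In \emph{Proc.\ MFPS}, 2024. arXiv:2401.08445.

\bibitem{MPP16} R.~Mardare, P.~Panangaden and G.~Plotkin. Quantitative algebraic
reasoning. In \emph{Proc.\ LICS}, 2016.

\bibitem{MPP17} R.~Mardare, P.~Panangaden and G.~Plotkin. On the
axiomatizability of quantitative algebras. In \emph{Proc.\ LICS}, 2017.
arXiv:1804.01682.

\bibitem{McK96} R.~McKenzie. An algebraic version of categorical equivalence for
varieties and more general algebraic categories. In \emph{Logic and Algebra},
Marcel Dekker, 1996.

\bibitem{MR26} M.~Mio and C.~Riba. Compact quantitative equational theories as
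monad restrictions. In \emph{Proc.\ MFPS}, 2026. arXiv:2610.13201.

\bibitem{MSV22} M.~Mio, R.~Sarkis and V.~Vignudelli. Beyond nonexpansive
operations in quantitative algebraic reasoning. In \emph{Proc.\ LICS}, 2022.
arXiv:2201.09087.

\bibitem{MSV24} M.~Mio, R.~Sarkis and V.~Vignudelli. Universal quantitative
algebra for fuzzy relations and generalised metric spaces. \emph{Logical Methods
in Computer Science} 20(4), article 19, 2024.

\bibitem{Mor18} T.~Moraschini. A logical and algebraic characterization of
adjunctions between generalized quasi-varieties. \emph{Journal of Symbolic
Logic} 83, 2018.

\bibitem{Pul70} A.~Pultr. The right adjoints into the categories of relational
systems. In \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in
Mathematics 137, Springer, 1970.

\bibitem{PT80} A.~Pultr and V.~Trnkov\'a. \emph{Combinatorial, Algebraic and
Topological Representations of Groups, Semigroups and Categories}.
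North-Holland, 1980.

\bibitem{Rot95} J.~J.~Rotman. \emph{An Introduction to the Theory of Groups},
fourth edition. Springer, 1995.

\bibitem{Zas89} T.~Zaslavsky. Biased graphs. I. Bias, balance, and gains.
\emph{Journal of Combinatorial Theory, Series B} 47, 1989.

\end{thebibliography}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:pres}}

Call an assignment $V\to A$ with $A\in\K$ a \emph{solution} if it satisfies
$\Phi$. Let $F$ be the quotient of $T_\Sigma V$ that identifies two terms when
they have equal values under all solutions. Define the distance of two classes
as the supremum of the distances of their values over all solutions. An atom
then holds in $F$ under $v\mapsto[v]$ if and only if $\Phi$ entails it in $\K$.

An assignment $X\to F$ is given by a substitution $X\to T_\Sigma V$. If it
satisfies the premises of an axiom of $\K$, then the substituted premises are
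entailed by $\Phi$, and hence so is the substituted conclusion. Thus $F\in\K$.
The map $v\mapsto[v]$ is a solution, and every solution factors through it by a
unique morphism, namely evaluation. \qed

\subsection{Proof of Proposition~\ref{prop:gain}}

Regard the equations of $\Psi$ as edges between unknowns. In each connected
component, choose a root $o$ and a spanning tree. For each unknown $y_a$ of the
component, the finitely many equations on its tree path imply $y_a=\gamma_ay_o$
for some $\gamma_a\in G$.

(a) The assignment $y_a\mapsto\gamma_a$ must violate some equation
$y_a=\gamma y_b$. This equation and the two tree paths imply
$y_a=\gamma\gamma_b\gamma_a^{-1}y_a$, and $\gamma\gamma_b\gamma_a^{-1}\ne1$.

(b) If $\Psi$ is solvable in $G$, then $\gamma_a=\gamma\gamma_b$ for every
equation $y_a=\gamma y_b$ of $\Psi$. So, in any $G$--set, each choice of values
at the roots extends to a unique solution. To lift a solution, lift its values
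at the roots. \qed

\subsection{Proof of Proposition~\ref{prop:types}}

Let $P_k$ and $Q_k$ be the domain and range of $R_k$, and let $\theta_k$ be the
equivalence relation on $Y$ generated by $R_k$. By difunctionality, $R_k$ is a
union of nonempty rectangles $P^\alpha\times Q^\alpha$, where the sets
$P^\alpha$ are pairwise disjoint and so are the sets $Q^\alpha$. If $Q^\alpha$
meets $P^\beta$, transitivity gives $P^\alpha\times Q^\beta\subseteq R_k$, so
$\alpha=\beta$. Hence the sets $P^\alpha\cup Q^\alpha$ are distinct classes of
$\theta_k$, and
\[
R_k=\theta_k\cap(P_k\times Q_k).
\]

Let $\theta_0$ be equality and $\theta_{m+1}=Y\times Y$, so that
$\theta_0\subseteq\dots\subseteq\theta_{m+1}$. The \emph{type} of a
$\theta_0$--class records which of the sets $P_k,Q_k$ contain its point. The
type of a $\theta_{k+1}$--class is the set of types of the $\theta_k$--classes
inside it. There are finitely many possible types at each level.

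Suppose that nonempty structures $Y$ and $Y'$ have the same type at level $m+1$.
Going down the levels, send each class of $Y$ to a class of the same type inside
the image of its parent class. At level $0$ this gives a map $Y\to Y'$ that
preserves all $\theta_k$, $P_k$ and $Q_k$, and hence all $R_k$. The same
argument gives a map $Y'\to Y$, so $Y$ and $Y'$ are homomorphically equivalent.
\qed

\end{document}
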